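\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}

\title{Failure of log-concavity and of uniqueness of the optimal position for the first Neumann eigenvalue of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the first nonzero Neumann eigenvalue $\mu_1$ of the volume-preserving linear images of a convex body $K\subset\R^N$. Faifman and Polterovich proved that the first Dirichlet eigenvalue of $P^tK$ is log-convex in $t$ for every positive definite matrix $P$, and that its minimizing position is unique. They asked whether $t\mapsto\mu_1(P^tK)$ is log-concave. We show that the answer is negative for every $N\ge3$: this function can oscillate any number of times, even when $K$ is unconditional and $P$ is diagonal. Uniqueness fails as well. In every sufficiently large dimension, there is a convex body with two non-congruent linear images that both maximize $\mu_1$ at fixed volume. The proofs use a reduction to weighted problems of lower dimension, and a one-dimensional Schr\"odinger operator on a long interval.
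\end{abstract}

\section{Introduction}
Let $K\subset\R^N$ be a convex body, that is, a compact convex set with nonempty interior. Its first nonzero Neumann eigenvalue is
\[
\mu_1(K)=\min\left\{\frac{\int_K|\nabla u|^2\,dx}{\int_Ku^2\,dx}:\ u\in H^1(K)\setminus\{0\},\ \int_Ku\,dx=0\right\}.
\]
By the inequality of Szeg\H o \cite{szego} and Weinberger \cite{weinberger}, balls maximize $\mu_1$ at fixed volume. Here we are interested in the same maximization within one linear orbit:
\begin{equation}\label{eq:problem}
\max\{\mu_1(AK):\ A\in SL(N)\}.
\end{equation}
The maximum is always attained (Lemma \ref{lem:compact} below). When $K$ is a triangle, Laugesen and Siudeja \cite{LS1} proved that the optimal image is equilateral; for recent work on other polygons, see \cite{EO,LX}. Sharp bounds for linear images of bodies with an irreducible symmetry group, under a different normalization, are given in \cite{LS2}.

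For the first Dirichlet eigenvalue $\lambda^D$, the corresponding problem was recently settled by Faifman and Polterovich \cite{FP}. They showed that $t\mapsto\lambda^D(P^tK)$ is log-convex for every convex body $K$ and every positive definite matrix $P$. This is a spectral counterpart of the Gaussian B-theorem \cite{CFM}. They deduced that the map $A\in SL(N)$ minimizing $\lambda^D(AK)$ is unique up to an orthogonal factor on the left, which answered a question of Schmuckenschl\"ager. They then raised the Neumann problem \cite[Question 5.5]{FP}:
\begin{quote}
\emph{Must $t\mapsto\mu_1(P^tK)$ be log-concave for all convex bodies $K$ and all positive definite $P$?}
\end{quote}
There are reasons to expect so. The property holds for boxes when $P$ is diagonal. Moreover, the Payne--Weinberger inequality \cite{PW} and the use of linear test functions give
\[
\frac{\pi^2}{\diam(P^tK)^2}\le\mu_1(P^tK)\le\frac1{\|\Cov(P^tK)\|},
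\]
where $\Cov$ is the covariance matrix of the uniform probability measure. Both bounds are log-concave in $t$, and their ratio is controlled by $N$ alone.

This paper has two aims:
\begin{itemize}
\item to answer the question of Faifman and Polterovich in the negative, in every dimension $N\ge3$;
\item to show that the Neumann analogue of their uniqueness theorem is also false.
\end{itemize}
Recall that a body is \emph{unconditional} if it is symmetric with respect to all coordinate hyperplanes.

\begin{theorem}\label{thm:osc}
Let $N\ge3$ and $k\ge1$. There exist an unconditional convex body $K\subset\R^N$, a positive diagonal matrix $P\in SL(N)$ and numbers $t_0<t_1<\dots<t_{2k}$ such that
\begin{equation}\label{eq:osc}
\mu_1(P^{t_i}K)<\min\bigl\{\mu_1(P^{t_{i-1}}K),\,\mu_1(P^{t_{i+1}}K)\bigr\}\qquad\text{for every odd }i.
\end{equation}
In particular, $t\mapsto\mu_1(P^tK)$ is neither log-concave nor quasi-concave.
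\end{theorem}

\begin{remark}
The eigenvalue $\mu_1$ is continuous on convex bodies with respect to the Hausdorff distance \cite{ross}. Since the inequalities \eqref{eq:osc} are strict, $K$ may also be taken to be a polytope, or smooth and strictly convex.
\end{remark}

The bodies of Theorem \ref{thm:osc} are very thin, and hence far from optimal in \eqref{eq:problem}. A second construction shows that oscillation can also occur at the level of the maximum.

\begin{theorem}\label{thm:nonunique}
There is $N_0$ such that, for every $N\ge N_0$, there exists a convex body $K\subset\R^N$ for which \eqref{eq:problem} has two solutions $A_0,A_1$ with $A_1A_0^{-1}\notin O(N)$.
\end{theorem}

The two images in Theorem \ref{thm:nonunique} could still be congruent, through a linear symmetry of $K$. A topological argument yields the stronger conclusion.

\begin{theorem}\label{thm:noncongruent}
For every $N\ge N_0$ there exists a convex body $K\subset\R^N$ for which \eqref{eq:problem} has two solutions $A_0,A_1$ such that $A_0K$ and $A_1K$ are not congruent.
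\end{theorem}

Section 2 contains the proof of Theorem \ref{thm:osc}. We perturb the uniform weight on a square by a term oscillating with high frequency $\kappa$ in $x$. When the square is compressed in the $y$ direction, the eigenvalue increases appreciably only when the compression factor is of order $\kappa$. Several frequencies therefore produce a staircase, which we transfer to thin convex bodies. The passage from thin domains to weights is classical; see \cite{HR} and, for convex sets, \cite{ABF,HM}. The idea of perturbing a rectangle by a convex potential, and of realizing the potential through high-dimensional fibres, was used by de Dios Pont \cite{dDP} for the hot spots problem.

Section 3 is devoted to Theorems \ref{thm:nonunique} and \ref{thm:noncongruent}. To affect the maximum, a step of the staircase has to outweigh the volume lost in the compression. We achieve this by coupling a single variable $y$ with many variables $x_1,\dots,x_p$. The coupling acts on a set which has exponentially small measure, but on which the eigenfunction is large. This is what allows us to preserve convexity.

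The following questions are left open:
\begin{itemize}
\item whether log-concavity holds for planar convex bodies;
\item what is the least dimension in which uniqueness fails (we make no attempt to estimate $N_0$);
\item whether $A=I$ solves \eqref{eq:problem} whenever the isometry group of $K$ is irreducible.
\end{itemize}

\section{Proof of Theorem \ref{thm:osc}}
Let $Q\subset\R^d$ be a convex body, and let $\nu$ be a probability measure with smooth positive density on $Q$. For a positive definite matrix $S$, set
\[
\mu(\nu;S)=\min\left\{\frac{\int\langle S\nabla u,\nabla u\rangle\,d\nu}{\Var_\nu u}:\ u\in H^1(Q)\text{ nonconstant}\right\}.
\]
This quantity is nondecreasing and $1$-homogeneous in $S$. We write $\mu(K;S)$ when $\nu$ is uniform on $K$. A change of variables gives
\begin{equation}\label{eq:change}
\mu_1(AK)=\mu\bigl(K;(A^TA)^{-1}\bigr).
\end{equation}
Throughout, $D_s=\diag(1,\dots,1,s)$, the size being clear from the context.

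We begin with a perturbation formula in two variables. Let $\rho=e^{-U}$ and $\gamma=e^{-Y}$ be smooth positive probability densities on compact intervals, in the variables $x$ and $y$ respectively. Consider the Neumann operators
\[
H=-\partial_x^2+U'\partial_x\ \text{ in }L^2(\rho),\qquad \tilde H=-\partial_y^2+Y'\partial_y\ \text{ in }L^2(\gamma).
\]
Denote their nonzero eigenvalues by $\lambda_1<\lambda_2<\dots$ and $\tilde\lambda_1<\tilde\lambda_2<\dots$, and let $f$ be a normalized eigenfunction of $H$ for $\lambda_1$. Let $\sigma_\eps$ be the probability measure with density proportional to $\rho\gamma\,e^{-\eps\eta-\eps^2\eta_2}$, where
\[
\eta(x,y)=\omega(x)\phi(y)+a(x)+b(y),\qquad\int\phi\,\gamma\,dy=0,
\]
and $\omega,\phi,a,b$ and $\eta_2=\eta_2(x,y)$ are smooth.

If $s\tilde\lambda_1>\lambda_1$, the operator $T_s=H+s\tilde H-\lambda_1$ is positive and invertible on the subspace of $L^2(\sigma_0)$ of functions with zero $\gamma$-mean in $y$. We may therefore define
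\begin{equation}\label{eq:g}
r=\omega'f',\qquad q_s=-T_s^{-1}(r\phi),\qquad g(s)=\langle T_s^{-1}(r\phi),r\phi\rangle_{L^2(\sigma_0)}.
\end{equation}

\begin{prop}\label{prop:expansion}
There is a function $B(\eps)=\lambda_1+O(\eps)$, independent of $s$, such that for every fixed $s>\lambda_1/\tilde\lambda_1$
\begin{equation}\label{eq:expansion}
\mu(\sigma_\eps;D_s)=B(\eps)-\eps^2g(s)+O(\eps^3)\qquad\text{as }\eps\to0.
\end{equation}
For small $\eps$ this eigenvalue is simple. Its normalized eigenfunction $\Psi$, with a suitable sign, tends to $f$ and satisfies
\begin{equation}\label{eq:psiy}
\int\Psi_y^2\,d\sigma_\eps=\eps^2\int(\partial_yq_s)^2\,d\sigma_0+O(\eps^3).
\end{equation}
\end{prop}

\begin{proof}
For $\eps=0$, the first nonzero eigenvalue is $\lambda_1$, and it is simple with eigenfunction $f(x)$. By analytic perturbation theory \cite[Chapter VII]{kato}, $\Lambda_\eps=\mu(\sigma_\eps;D_s)$ is simple and analytic near $\eps=0$. It has an eigenfunction $u_\eps=f+\eps\dot u+O(\eps^2)$ in $H^1$, with $\dot u\perp f$. Put
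\[
c_\eps(u,v)=\int(u_xv_x+su_yv_y-\Lambda_\eps uv)\,e^{-\eps\eta-\eps^2\eta_2}\,d\sigma_0,
\]
so that $c_\eps(u_\eps,v)=0$ for all $v\in H^1$. We differentiate this identity at $\eps=0$ and integrate by parts in $x$. Since $f'$ vanishes at the endpoints, we obtain
\[
c_0(\dot u,v)=\int\bigl[\eta(f'v_x-\lambda_1fv)+\dot\Lambda fv\bigr]d\sigma_0=-\int(r\phi+a'f'-\dot\Lambda f)\,v\,d\sigma_0 .
\]
The choice $v=f$ gives $\dot\Lambda=\int a'f'f\rho\,dx$. Hence $\dot u=h(x)+q_s$, where $h\perp f$ solves $(H-\lambda_1)h=\dot\Lambda f-a'f'$ and does not depend on $s$. This proves \eqref{eq:psiy}. Since $q_s$ has zero mean in $y$, we also have $c_0(\dot u,\dot u)=c_0(h,h)+g(s)$.

Let $R(\eps)=\int f'^2d\sigma_\eps/\int f^2d\sigma_\eps$. Then
\[
(R(\eps)-\Lambda_\eps)(1+O(\eps))=c_\eps(f,f)=c_\eps(f-u_\eps,f-u_\eps)=\eps^2c_0(\dot u,\dot u)+O(\eps^3).
\]
Thus \eqref{eq:expansion} holds with $B(\eps)=R(\eps)-\eps^2c_0(h,h)$, and neither term involves $s$.
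\end{proof}

Next we pass from weights to bodies. Let $\nu$ have density proportional to $e^{-V}$ on $Q\subset\R^d$, and for $m\ge1$ set
\begin{equation}\label{eq:body}
K(V,m)=\{(X,z)\in Q\times\R^m:\ |z|\le e^{-V(X)/m}\}.
\end{equation}
The function $e^{-V/m}$ is concave, and hence $K(V,m)$ is convex, provided that
\begin{equation}\label{eq:convex}
m\nabla^2V\ge\nabla V\otimes\nabla V\quad\text{on }Q.
\end{equation}
In the variables $X$ and $\zeta=e^{V(X)/m}z$, the uniform probability measure on $K(V,m)$ is the product of $\nu$ with the uniform probability measure on the unit ball $B^m$. We denote the corresponding mean by $\mathbb E$. Since $\mathbb E|\zeta|^{-j}=m/(m-j)$ for $j<m$, we may set, for $m\ge3$,
\[
e_m=\mathbb E\,\frac{m-1}{|z|^2}=\frac{m(m-1)}{m-2}\int e^{2V/m}d\nu .
\]

\begin{prop}\label{prop:fibres}
Assume \eqref{eq:convex}, let $K=K(V,m)$, and let $S$ be a positive definite $d\times d$ matrix.
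\begin{itemize}
\item[(a)] For every $c>0$, $\mu(K;S\oplus cI_m)\le\mu(\nu;S)$. If $m\ge3$, then also $\mu(K;S\oplus cI_m)\le c\,e_m$.
\item[(b)] $\mu(K;S\oplus cI_m)\to\mu(\nu;S)$ as $c\to\infty$.
\item[(c)] If $\mu(\nu;S)=1+2\delta$ with $\delta>0$, then
\[
\mu(K;S\oplus e_m^{-1}I_m)\ge1-Cm^{-2}\qquad\text{for }m\ge m_0,
\]
where $C$ and $m_0$ depend only on $\delta$ and on upper bounds for $\|S\|$ and $\|V\|_{C^1}$.
\end{itemize}
\end{prop}

\begin{proof}
For (a), use as test functions the functions of $X$ alone, and $z_1/|z|$.

Let $\mathcal E(u)=\mathbb E[\langle S\nabla_Xu,\nabla_Xu\rangle+c|\nabla_zu|^2]$, and write $u(X,z)=F(X,\zeta)$. Then
\[
\nabla_Xu=\nabla_XF+\frac{\zeta\cdot\nabla_\zeta F}{m}\nabla V,\qquad\nabla_zu=e^{V/m}\nabla_\zeta F .
\]
For $\theta\in(0,1)$, Young's inequality gives
\begin{equation}\label{eq:product}
\mathcal E(u)\ge(1-\theta)\,\mathbb E\langle S\nabla_XF,\nabla_XF\rangle+c'\,\mathbb E|\nabla_\zeta F|^2,
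\quad c'=c\,e^{-2\|V\|_\infty/m}-\frac{\|S\|\|\nabla V\|_\infty^2}{\theta m^2}.
\end{equation}
The variables separate on the right-hand side. Hence, if $c'>0$,
\[
\mu(K;S\oplus cI_m)\ge\min\{(1-\theta)\mu(\nu;S),\ c'\mu_1(B^m)\}.
\]
Letting $c\to\infty$ and then $\theta\to0$, we get (b).

To prove (c), take $c=1/e_m$ and choose $\theta$ with $(1-\theta)(1+2\delta)=1+\delta$. Then $mc'\to1$ as $m\to\infty$. The first nonzero Neumann eigenvalue of $B^m$ on radial functions is $j_{m/2,1}^2>m^2/4$, where $j_{m/2,1}$ is the first positive zero of the Bessel function $J_{m/2}$. So for large $m$, \eqref{eq:product} yields
\begin{equation}\label{eq:radial}
\mathcal E(u)\ge(1+\delta)\Var u\qquad\text{whenever }u=u(X,|z|).
\end{equation}
Now decompose an arbitrary function into spherical harmonics in $z/|z|$. The component of degree $0$ is covered by \eqref{eq:radial}. A component $u(X,|z|)\mathcal Y(z/|z|)$, with $\mathcal Y$ normalized and of degree $l\ge1$, has energy
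\[
\mathcal E(u)+c\,l(l+m-2)\,\mathbb E\frac{u^2}{|z|^2}\ \ge\ \mathcal E(u)+\mathbb E(wu^2),\qquad w=\frac{m-1}{e_m|z|^2}.
\]
Here $\mathbb Ew=1$ and
\[
\mathbb Ew^2=\frac{(m-2)^2}{m(m-4)}\cdot\frac{\int e^{4V/m}d\nu}{\left(\int e^{2V/m}d\nu\right)^2}=1+O(m^{-2}).
\]
Write $u=\bar u+u^\perp$ with $\bar u=\mathbb Eu$. Using \eqref{eq:radial} and $w\ge0$, we find
\[
\mathcal E(u)+\mathbb E(wu^2)\ge(1+\delta)\|u^\perp\|^2+\bar u^2-2|\bar u|\sqrt{\Var w}\,\|u^\perp\|\ge\Bigl(1-\frac{\Var w}{\delta}\Bigr)\|u\|^2 .
\]
Since $\Var w=O(m^{-2})$, (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
Let $\rho$ and $\gamma$ be uniform on $[-\pi/2,\pi/2]$, so that $\lambda_1=\tilde\lambda_1=1$ and $f=\sqrt2\sin x$. For an integer $\ell\ge2$, take $\eta_2=0$ and
\[
\eta(x,y)=\omega(x)\cos2y+M(x^2+y^2),\qquad\omega(x)=\sum_{j=1}^k\cos(2\ell^jx),
\]
where $M=M(\ell,k)$ is so large that $\nabla^2\eta\ge I$. Then
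\[
r=\omega'f'=-\sum_{j=1}^k\sum_\pm\ell^j\sqrt2\,\sin\bigl((2\ell^j\pm1)x\bigr).
\]
The integers $2\ell^j\pm1$ are odd and distinct, so this is an expansion in orthonormal eigenfunctions of $H$. Moreover, $\phi=\cos2y$ satisfies $\tilde H\phi=4\phi$ and $\int\phi^2\gamma\,dy=1/2$. Therefore, for $s>1$,
\[
g(s)=\frac12\sum_{j=1}^k\sum_\pm\frac{\ell^{2j}}{(2\ell^j\pm1)^2+4s-1}=\frac18\sum_{j=1}^k\sum_\pm\frac1{1\pm\ell^{-j}+s\ell^{-2j}} .
\]
If $t\in(0,k+1)$ is not an integer, it follows that
\begin{equation}\label{eq:saw}
\lim_{\ell\to\infty}\Bigl(g(\ell^{2t})+\frac t4\Bigr)=\frac{k+t-\lfloor t\rfloor}4 .
\end{equation}
Let $t_i=(2i+1)/4$ for $0\le i\le2k$. The fractional part of $t_i$ is $1/4$ for even $i$ and $3/4$ for odd $i$. By \eqref{eq:saw}, we can fix $\ell$ so that each value $g(\ell^{2t_i})+t_i/4$ with $i$ odd exceeds each value with $i$ even.

By Proposition \ref{prop:expansion},
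\[
\Phi(t):=e^{-\eps^2t/4}\mu(\sigma_\eps;D_{\ell^{2t}})=B(\eps)-\eps^2\Bigl(g(\ell^{2t})+\frac t4\Bigr)+O(\eps^3),\qquad t\in\{t_0,\dots,t_{2k}\}.
\]
Fix $\eps>0$ so small that
\begin{equation}\label{eq:Phi}
\Phi(t_i)<\min\{\Phi(t_{i-1}),\Phi(t_{i+1})\}\qquad\text{for every odd }i,
\end{equation}
and that $\eps\|\nabla\eta\|_\infty^2\le1$. Then $V=\eps\eta$ satisfies \eqref{eq:convex} with $m=N-2$.

Let $K_\delta$ be the image of $K(V,m)$ under the map $(x,y,z)\mapsto(x,y,\delta z)$. This is an unconditional convex body. Set
\[
P=\diag\bigl(e^{\eps^2/8},\ \ell^{-1}e^{\eps^2/8},\ \beta,\dots,\beta\bigr),
\]
with $\beta>0$ determined by $\det P=1$. By \eqref{eq:change} and Proposition \ref{prop:fibres}(b),
\[
\mu_1(P^tK_\delta)=\mu\bigl(K(V,m);\ e^{-\eps^2t/4}D_{\ell^{2t}}\oplus\delta^{-2}\beta^{-2t}I_m\bigr)\longrightarrow\Phi(t)\qquad\text{as }\delta\to0.
\]
In view of \eqref{eq:Phi}, the body $K=K_\delta$ satisfies \eqref{eq:osc} for small $\delta$.
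\end{proof}

\begin{remark}
The measure $\sigma_\eps$ is log-concave. Thus \eqref{eq:Phi} shows that, for log-concave measures, the answer to the question of Faifman and Polterovich is negative already in the plane.
\end{remark}

\section{High-dimensional weights and proofs of Theorems \ref{thm:nonunique} and \ref{thm:noncongruent}}
We construct a continuous family of weights for which the best compression factor in one direction has to jump.

In this section, $\gamma$ is the probability density proportional to $e^{-y^2}$ on $[-1,1]$, and $\phi(y)=y$. We use the following standard fact. The substitution $\psi=u'e^{-U/2}$ identifies the nonzero Neumann eigenvalues of $-\partial^2+U'\partial$ with the Dirichlet eigenvalues of the Schr\"odinger operator
\begin{equation}\label{eq:schr}
-\partial^2+\tfrac14U'^2+\tfrac12U''.
\end{equation}
For $\gamma$, the potential in \eqref{eq:schr} is $y^2+1$, and so $\tilde\lambda_1\ge1+\pi^2/4>3$.

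Let $c_l$, $l\ge1$, be the squared coefficients of the function $y$ in an orthonormal eigenbasis of $\tilde H$, and define
\[
G(t)=\sum_{l\ge1}\frac{c_l}{1+t\tilde\lambda_l},\qquad t\ge0 .
\]
This function is strictly decreasing. It is also $1$-Lipschitz, because $\sum c_l\tilde\lambda_l=\int\phi'^2\gamma\,dy=1$. We fix, once and for all, a number $\kappa\ge40$ such that
\begin{equation}\label{eq:kappa}
\kappa\bigl(G(8/\kappa^2)-G(1)\bigr)\ge\log(18\kappa^2)+2 .
\end{equation}
Three more large parameters, $L$, $p$ and $m$, will be chosen in this order.

\subsection{A one-dimensional weight on a long interval}
We keep the notation of \eqref{eq:g}.

\begin{lemma}\label{lem:1d}
For every large $L$ there exist a probability density $\rho=e^{-U}$ and functions $\omega,\chi$, all smooth and even on $[-L,L]$, with the following properties, where limits refer to $L\to\infty$.
\begin{itemize}
\item[(a)] $1<\lambda_1$, $\ \lambda_1+3L^{-2}\le\lambda_2<2$, and $\lambda_1\to1$.
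\item[(b)] There is $v_0=v_0(L)>0$ such that
\[
W(x,v)=U(x)+v\,\omega(x)+v^2\chi(x)
\]
has positive definite Hessian on $[-L,L]\times[-v_0,v_0]$.
\item[(c)] $L^4\int\omega^2\rho\,dx\to0$ and $\int\chi\rho\,dx\to0$.
\item[(d)] For every fixed $s\ge2$, $\ \kappa^2g(s)\to G(s/\kappa^2)$ and $s\int(\partial_yq_s)^2d\sigma_0\le g(s)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U(x)=2\log\cosh x+L^{-4}x^2$, up to the normalizing constant. On $[-L,L]$,
\[
\tfrac14U'^2+\tfrac12U''=1+2L^{-4}x\tanh x+L^{-8}x^2+L^{-4}=1+O(L^{-3}).
\]
By \eqref{eq:schr}, $\lambda_j=1+\bigl(\frac{j\pi}{2L}\bigr)^2+O(L^{-3})$, which gives (a).

Choose the sign of $f$ so that $\psi=f'\sqrt\rho$ is positive. Then $\psi$ is even, $f$ is odd, and $\int\psi^2dx=\lambda_1$. The function $\sqrt L\,\psi(L\xi)$ is the Dirichlet ground state on $(-1,1)$ of a Schr\"odinger operator whose potential is $O(1/L)$. It therefore converges uniformly to $\cos(\pi\xi/2)$. For large $L$ we obtain
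\begin{equation}\label{eq:psi}
\psi(x)\ge\tfrac13L^{-1/2}\qquad\text{for }|x|\le2L/3 .
\end{equation}

Fix a smooth even function $\alpha\not\equiv0$ supported in $\{1/3\le|\xi|\le2/3\}$, and set
\[
r(x)=C_L\frac{\alpha(x/L)\sin\kappa x}{\sqrt{L\rho(x)}},\qquad\omega(x)=\int_0^x\frac{r}{f'},\qquad\chi=L^4\omega'^2+\frac1L .
\]
Here $C_L>0$ is chosen so that $\int r^2\rho\,dx=1$; it is bounded as $L\to\infty$. The function $r$ is odd, $\omega$ and $\chi$ are even, and $r=\omega'f'$ as in \eqref{eq:g}.

By \eqref{eq:psi}, $|\omega'|\le C$ and $|\omega|\le CL$. Furthermore, $\omega=0$ on $[-L/3,L/3]$ and $\rho(x)\le Ce^{-2|x|}$. This proves (c). Since $U''\ge2L^{-4}$, the Hessian of $W$ at $v=0$ has positive diagonal entries and determinant $2\chi U''-\omega'^2>0$. Now (b) follows by compactness.

Multiplication by $\sqrt\rho$ transforms $H$ into $-\partial^2+\frac14U'^2-\frac12U''$. On the support of $r$, this potential equals $1+O(L^{-3})$. Consequently,
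\begin{equation}\label{eq:quasi}
\|(H-\lambda_1-\kappa^2)r\|_{L^2(\rho)}=O(1/L).
\end{equation}
On odd functions we have $H-\lambda_1\ge0$. The resolvent identity and \eqref{eq:quasi} then give, uniformly for $b\ge1$,
\[
\langle(H-\lambda_1+b)^{-1}r,r\rangle=(\kappa^2+b)^{-1}+O(1/L).
\]
Since $g(s)=\sum_lc_l\langle(H-\lambda_1+s\tilde\lambda_l)^{-1}r,r\rangle$, the limit in (d) follows. Finally, $q_s$ is odd in $x$, so $g(s)=\langle T_sq_s,q_s\rangle\ge s\int(\partial_yq_s)^2d\sigma_0$.
\end{proof}

\subsection{Coupling many copies of the weight}
Put $Z(v)=\int_{-L}^Le^{-W(x,v)}dx$ and $\rho_v=e^{-W(\cdot,v)}/Z(v)$. Given an integer $p$ and $\tau\in[0,\kappa]$, let
\[
\eps=\kappa\sqrt{\tau/p},\qquad V_\tau(x,y)=\sum_{i=1}^pW(x_i,\eps y)+(p-1)\log Z(\eps y)+y^2
\]
on $Q=[-L,L]^p\times[-1,1]$. Let $\nu_\tau$ be the probability measure with density proportional to $e^{-V_\tau}$. It has two features that we use repeatedly:
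\begin{itemize}
\item given $y$, the variables $x_1,\dots,x_p$ are independent, each with density $\rho_{\eps y}$;
\item the marginal of $(x_1,y)$ is the measure $\sigma_\eps$ of Proposition \ref{prop:expansion}, with $\eta=\omega(x)y$ and $\eta_2=\chi(x)y^2$.
\end{itemize}
The scale-invariant quantity corresponding to \eqref{eq:problem} is
\[
F_\tau(s)=(p+1)\log\mu(\nu_\tau;D_s)-\log s,\qquad s>0 .
\]

\begin{prop}\label{prop:jump}
One can choose $L$ and $p$ so that $\nabla^2V_\tau$ is positive definite on $Q$ for every $\tau\in[0,\kappa]$, and
\begin{align}
F_\tau(8)&\le F_\tau(2)-1&&\text{for every }\tau\in[0,\kappa],\label{eq:j1}\\
F_0(s)&\le F_0(2)-1&&\text{for every }s\ge8,\label{eq:j2}\\
F_\kappa(s)&\le F_\kappa(\kappa^2)-1&&\text{for every }0<s\le8.\label{eq:j3}
\end{align}
\end{prop}

\begin{proof}
We take $L$ large, and then $p$ large depending on $L$. Note that $p\eps^2\le\kappa^3$. The constants in $O(\cdot)$ may depend on $L$, but not on $p$ or $\tau$.

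\smallskip
\textbf{Step 1: convexity.} We have
\[
(\log Z)''(v)=\Var_{\rho_v}(\partial_vW)-2\int\chi\rho_v\,dx\ge-2\int\chi\rho\,dx+O(v).
\]
By Lemma \ref{lem:1d}(c), the function $(p-1)\log Z(\eps y)+y^2$ therefore has second derivative at least $1$. Together with Lemma \ref{lem:1d}(b), this shows that $\nabla^2V_\tau>0$.

\smallskip
\textbf{Step 2: separation of the low spectrum.} Let $s\in\{2,8,\kappa^2\}$, and let $\mathcal L$ be the operator in $L^2(\nu_\tau)$ associated with the form
\[
\mathcal E(u)=\int\bigl(|\nabla_xu|^2+su_y^2\bigr)d\nu_\tau .
\]
For $\mathcal I\subset\{1,\dots,p\}$, let $\mathcal H_{\mathcal I}$ be the space of functions that are odd in $x_i$ for $i\in\mathcal I$ and even in the other $x_i$. These spaces reduce $\mathcal L$. We claim that, below $\lambda_1+2L^{-2}$, the operator $\mathcal L$ has no eigenvalue on $\mathcal H_{\mathcal I}$ if $|\mathcal I|\ge2$, and at most one if $|\mathcal I|\le1$.

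Let $\lambda_j(v)=\lambda_j+O(v)$, $j=1,2$, be the first two nonzero Neumann eigenvalues for the weight $\rho_v$. Let $f_v$ be the normalized eigenfunction for $\lambda_1(v)$; it is odd and depends smoothly on $v$. If $|\mathcal I|\ge2$, we apply the one-dimensional Poincar\'e inequality in two odd variables. This gives $\mathcal E(u)\ge(2\lambda_1+O(\eps))\|u\|^2$, which proves the claim in this case.

It remains to consider $\mathcal I=\emptyset$ and, by symmetry, $\mathcal I=\{1\}$. Set $\varphi=1$ in the first case and $\varphi=f_{\eps y}(x_1)$ in the second. Denote by $\mathbb E_y$ the conditional mean given $y$. For $u\in\mathcal H_{\mathcal I}\cap H^1$, write
\[
u=a(y)\varphi+u^\perp,\qquad a(y)=\mathbb E_y(u\varphi).
\]
Separation of variables for fixed $y$, together with Lemma \ref{lem:1d}(a), gives
\begin{equation}\label{eq:xenergy}
\int|\nabla_xu|^2d\nu_\tau\ge\lambda_*\|u^\perp\|^2,\qquad\lambda_*:=\lambda_1+2L^{-2}+2L^{-4}<\lambda_2<2 .
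\end{equation}

The logarithmic derivative in $y$ of the conditional density $\prod_i\rho_{\eps y}(x_i)$ is $-\eps\sum_i\xi_i$, where
\[
\xi_i=\partial_vW(x_i,\eps y)-\mathbb E_y\,\partial_vW(x_i,\eps y).
\]
Given $y$, the $\xi_i$ are independent and centred, with variance at most $\int\omega^2\rho\,dx+O(\eps)$. By Lemma \ref{lem:1d}(c), the function $\Xi=\eps\sum_{i\ge2}\xi_i$ therefore satisfies
\begin{equation}\label{eq:bath}
\mathbb E_y\,\Xi^2\le\tfrac12L^{-4}.
\end{equation}
Differentiating $a$, we find
\[
a'=\mathbb E_y(u_y\varphi)+\mathbb E_y\bigl[u\,(\varphi_y-\eps\xi_1\varphi-\Xi\varphi)\bigr].
\]
The conditional $L^2$ norm of $\varphi_y-\eps\xi_1\varphi$ is $O(\eps)$, and $\Xi$ is conditionally independent of $\varphi$. So \eqref{eq:bath} yields
\[
a'^2\le2\,\mathbb E_yu_y^2+2L^{-4}\,\mathbb E_yu^2 .
\]
The marginal of $y$ has density $(1+O(\eps))\gamma$, so its spectral gap exceeds $2$. If $\int a\,d\nu_\tau=0$, it follows that
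\[
s\|u_y\|^2\ge2\|u_y\|^2\ge2\|a\|^2-2L^{-4}\|u\|^2 .
\]
Adding \eqref{eq:xenergy}, we get $\mathcal E(u)\ge(\lambda_1+2L^{-2})\|u\|^2$ on a subspace of codimension one. The claim follows from the min--max principle.

\smallskip
\textbf{Step 3: comparison with the planar eigenvalue.} Let $\Lambda=\mu(\sigma_\eps;D_s)$, and let $\Psi(x_1,y)$ be the corresponding normalized eigenfunction. Since $\Lambda$ is simple and $\Psi$ is close to $f$, we have $\Psi\in\mathcal H_{\{1\}}$. Moreover,
\[
\mathcal E(\Psi)=\Lambda\le\lambda_1+L^{-2}.
\]
The only low eigenvalue on $\mathcal H_\emptyset$ is $0$. By Step 2, $\mu(\nu_\tau;D_s)$ is therefore the lowest eigenvalue of $\mathcal L$ on $\mathcal H_{\{1\}}$, and it is at most $\Lambda$.

The potential $V_\tau$ differs from that of $\sigma_\eps$ by a function which does not depend on $x_1$ and whose $y$-derivative is $\Xi$. Hence $\Psi$ belongs to the domain of $\mathcal L$, and
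\[
\mathcal L\Psi=\Lambda\Psi+s\,\Xi\,\Psi_y .
\]
We now use Temple's inequality \cite[Theorem XIII.5]{RS}. It states that if a unit vector $\Psi$ has energy $\Lambda$ and the second eigenvalue is at least $b>\Lambda$, then the lowest eigenvalue is at least $\Lambda-\|(\mathcal L-\Lambda)\Psi\|^2/(b-\Lambda)$. We apply it on $\mathcal H_{\{1\}}$ with $b=\lambda_1+2L^{-2}$. By \eqref{eq:bath}, \eqref{eq:psiy} and Lemma \ref{lem:1d}(d),
\[
0\le\Lambda-\mu(\nu_\tau;D_s)\le s^2L^{-2}\int\Psi_y^2\,d\sigma_\eps\le sL^{-2}\eps^2g(s)+O(\eps^3).
\]
Combining this with \eqref{eq:expansion} and $p\eps^2=\tau\kappa^2$, we obtain, for some $\vartheta\in[0,1]$,
\[
F_\tau(s)=(p+1)\log B(\eps)-\frac{\tau\kappa^2g(s)}{\lambda_1}\bigl(1+\vartheta sL^{-2}\bigr)-\log s+O(p^{-1/2}).
\]
By Lemma \ref{lem:1d}(a) and (d), we can thus choose $L$, and then $p$, so that
\begin{equation}\label{eq:profile}
\bigl|F_\tau(s)-(p+1)\log B(\eps)+\tau G(s/\kappa^2)+\log s\bigr|\le\tfrac1{10}
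\end{equation}
for all $\tau\in[0,\kappa]$ and $s\in\{2,8,\kappa^2\}$.

\smallskip
\textbf{Step 4: conclusion.} Since $G$ is $1$-Lipschitz and $\kappa\ge40$, \eqref{eq:profile} gives
\[
F_\tau(8)-F_\tau(2)\le\frac6\kappa-\log4+\frac15<-1 .
\]
This is \eqref{eq:j1}. The measure $\nu_0$ is a product, so $\mu(\nu_0;D_s)=\lambda_1$ for $s\ge2$, and \eqref{eq:j2} follows.

If $1/18\le s\le8$, the monotonicity of $\mu$ gives $F_\kappa(s)\le F_\kappa(8)+\log144$. Hence, by \eqref{eq:profile} and \eqref{eq:kappa},
\[
F_\kappa(\kappa^2)-F_\kappa(s)\ge\kappa\bigl(G(8/\kappa^2)-G(1)\bigr)-\log(18\kappa^2)-\tfrac15>1 .
\]
Finally, let $s<1/18$. Since $\gamma\ge1/(2e)$, the variance of $y$ under $\nu_\kappa$ is at least $1/9$ for large $p$. The test function $y$ then gives $\mu(\nu_\kappa;D_s)\le9s$, and so $F_\kappa(s)\le\log9-p\log2$. On the other hand, $\mu(\nu_\kappa;D_{\kappa^2})=\lambda_1+O(\eps)\ge1$, so that $F_\kappa(\kappa^2)\ge-\log\kappa^2$. Thus \eqref{eq:j3} holds for large $p$.
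\end{proof}

\subsection{Proof of Theorem \ref{thm:nonunique}}
For a convex body $K\subset\R^N$, consider the $0$-homogeneous function
\[
J_K(S)=N\log\mu(K;S)-\log\det S,
\]
and let $\mathcal M(K)$ be the set of its maximizers with determinant one. By \eqref{eq:change}, a matrix $A\in SL(N)$ solves \eqref{eq:problem} if and only if $(A^TA)^{-1}\in\mathcal M(K)$. Two solutions give the same element of $\mathcal M(K)$ exactly when they differ by an orthogonal factor on the left. The set $\mathcal M(K)$ is unchanged by translations of $K$, and
\begin{equation}\label{eq:equiv}
\mathcal M(hK)=h\,\mathcal M(K)\,h^T\qquad\text{if }|\det h|=1 .
\end{equation}

\begin{lemma}\label{lem:compact}
The set $\mathcal M(K)$ is nonempty and compact. If $K_j\to K$ in the Hausdorff distance and $S_j\in\mathcal M(K_j)$, then a subsequence of $S_j$ converges to an element of $\mathcal M(K)$.
\end{lemma}

\begin{proof}
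Linear test functions give $S\ge\mu(K;S)\Cov(K)$. So the matrices with $\det S=1$ and $\mu(K;S)\ge\mu_1(K)$ lie in a compact set of positive definite matrices, locally uniformly in $K$. Both assertions now follow from the joint continuity of $\mu(K;S)=\mu_1(S^{-1/2}K)$, see \cite{ross}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonunique}]
Fix $L$ and $p$ as in Proposition \ref{prop:jump}. Let $d=p+1$, $N=d+m$ and $K_\tau=K(V_\tau,m)$, as in \eqref{eq:body}. The map $\tau\mapsto V_\tau$ is continuous into $C^2(Q)$. Hence, for all large $m$, condition \eqref{eq:convex} holds for every $\tau\in[0,\kappa]$, and $\tau\mapsto K_\tau$ is a continuous path of convex bodies. Below, $e_m$ is computed with $V=V_\tau$.

Choose $\delta>0$ with $d\log(1+2\delta)\le1/4$. For $s\in\{2,\kappa^2\}$, apply Proposition \ref{prop:fibres}(c) to $S=(1+2\delta)D_s/\mu(\nu_\tau;D_s)$. We obtain
\[
J_{K_\tau}(S\oplus e_m^{-1}I_m)\ge N\log(1-Cm^{-2})+F_\tau(s)-\tfrac14+m\log e_m,
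\]
with $C$ independent of $\tau$ and $m$. Therefore, for all large $m$ and every $\tau$,
\begin{equation}\label{eq:lower}
\max J_{K_\tau}\ge\max\{F_\tau(2),F_\tau(\kappa^2)\}-\tfrac12+m\log e_m .
\end{equation}

Fix any such $m$, and suppose that $\mathcal M(K_\tau)$ consists of a single matrix $S_\tau$ for every $\tau\in[0,\kappa]$. By Lemma \ref{lem:compact}, $S_\tau$ is continuous in $\tau$. The body $K_\tau$ is invariant under permutations and sign changes of $x_1,\dots,x_p$, and under orthogonal maps of $z$. By \eqref{eq:equiv}, $S_\tau$ commutes with all these maps. Hence
\[
S_\tau=a(\tau)D_{s(\tau)}\oplus c(\tau)I_m
\]
for some positive continuous functions $a,s,c$. Proposition \ref{prop:fibres}(a) gives
\[
\mu(K_\tau;S_\tau)^N\le\bigl(a(\tau)\,\mu(\nu_\tau;D_{s(\tau)})\bigr)^d\bigl(c(\tau)\,e_m\bigr)^m,
\]
that is, $J_{K_\tau}(S_\tau)\le F_\tau(s(\tau))+m\log e_m$. Comparing with \eqref{eq:lower}, we find
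\[
F_\tau(s(\tau))\ge\max\{F_\tau(2),F_\tau(\kappa^2)\}-\tfrac12 .
\]
Now \eqref{eq:j2} forces $s(0)<8$, and \eqref{eq:j3} forces $s(\kappa)>8$, while \eqref{eq:j1} shows that $s(\tau)\ne8$ for every $\tau$. This contradicts the continuity of $s$. So $\mathcal M(K_\tau)$ has at least two elements for some $\tau$. Since $d$ is fixed and $m$ is any large integer, the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:noncongruent}}
Let $\Gamma(K)$ be the group of linear maps $h$ such that $hK$ is a translate of $K$. It is compact, and its elements have determinant $\pm1$. We call $K$ \emph{asymmetric} if $\Gamma(K)=\{I\}$.

\begin{lemma}\label{lem:asym}
Let $N\ge2$. Asymmetric polytopes are dense among convex bodies in $\R^N$, and so are asymmetric strictly convex bodies. If $\Pi$ is an asymmetric polytope and $C$ is a strictly convex body, then $(1-t)C+t\Pi$ is asymmetric for every $t\in(0,1]$.
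\end{lemma}

\begin{proof}
Every convex body can be approximated by polytopes with at least $N+2$ vertices. After a small displacement of the vertices, the simplices spanned by different sets of $N+1$ vertices have different volumes. An affine symmetry of such a polytope preserves each of these sets. It therefore fixes every vertex, and is the identity.

Next, let strictly convex bodies $C_j$ converge to an asymmetric polytope $\Pi$. If $\Gamma(C_j)$ is nontrivial, a suitable power of one of its elements gives $h_j\in\Gamma(C_j)$ with a complex eigenvalue at distance at least $1$ from $1$. The $h_j$ are bounded, and any limit point would be a nontrivial element of $\Gamma(\Pi)$. So $C_j$ is asymmetric for large $j$.

Finally, every face of $C$ is a point. Thus the $(N-1)$-dimensional faces of $(1-t)C+t\Pi$ are translates of the facets of $t\Pi$, with the same outer normals. If $h\in\Gamma((1-t)C+t\Pi)$, the same observation applies to $(1-t)hC+t\,h\Pi$. Hence $h\Pi$ and $\Pi$ have the same facet normals and facet areas. By Minkowski's uniqueness theorem \cite[Section 8.1]{schneider}, they are translates of each other, and so $h=I$.
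\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noncongruent}]
Fix $N\ge N_0$, and suppose that, for every convex body $K\subset\R^N$, all the optimal images in \eqref{eq:problem} are congruent.

If $A_1K$ is a translate of $OA_0K$ with $O$ orthogonal, then $h=A_1^{-1}OA_0$ belongs to $\Gamma(K)$ and
\[
(A_1^TA_1)^{-1}=h\,(A_0^TA_0)^{-1}h^T .
\]
Together with \eqref{eq:equiv}, this shows that $\mathcal M(K)$ is a single orbit of $\Gamma(K)$ under the action $h\cdot S=hSh^T$. In particular, if $K$ is asymmetric, then $\mathcal M(K)$ consists of one matrix $S(K)$. By Lemma \ref{lem:compact}, the map $K\mapsto S(K)$ is continuous on the set of asymmetric bodies.

Let $K_*$ be the body given by Theorem \ref{thm:nonunique}, translated so that its centroid is at the origin. Put $\Gamma=\Gamma(K_*)$, so that $hK_*=K_*$ for all $h\in\Gamma$. The orbit $\mathcal O=\mathcal M(K_*)$ is a compact submanifold of the space of symmetric matrices, and it has more than one point. Choose a $\Gamma$-invariant inner product on that space. The nearest-point projection $\pi$ onto $\mathcal O$ is then well defined, continuous and $\Gamma$-equivariant on an invariant neighbourhood $\mathcal U$ of $\mathcal O$.

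By Lemma \ref{lem:compact}, there is $\delta>0$ such that $\mathcal M(K)\subset\mathcal U$ whenever
\[
(1-\delta)K_*\subset K\subset(1+\delta)K_* .
\]
This class of bodies is invariant under $\Gamma$ and closed under Minkowski convex combinations. By Lemma \ref{lem:asym}, it contains an asymmetric polytope $\Pi$ and an asymmetric strictly convex body $C$. The bodies $(1-t)hC+t\Pi$, with $h\in\Gamma$ and $t\in[0,1]$, are then all asymmetric and belong to the class. Therefore
\[
\Theta(h,t)=\pi\bigl(S((1-t)hC+t\Pi)\bigr)
\]
defines a continuous map $\Gamma\times[0,1]\to\mathcal O$. It is constant for $t=1$. For $t=0$, by \eqref{eq:equiv}, it is the orbit map $h\mapsto h\cdot\pi(S(C))$.

The orbit map of a compact Lie group is a fibre bundle. We can thus lift $\Theta$ to a homotopy $\Gamma\times[0,1]\to\Gamma$ which starts at the identity and ends at a map with values in a single fibre. This last map is not surjective, because $\mathcal O$ has more than one point. But $\Gamma$ is a closed manifold, possibly of dimension zero. A map homotopic to its identity preserves each component and has degree one modulo $2$ there, so it must be surjective. This contradiction proves the theorem.
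\end{proof}

\end{document}
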